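\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Autz}{\operatorname{Aut}^0}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\wX}{\widetilde X}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Automorphisms of complete spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

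\subjclass[2020]{14J50, 14L30, 14M27}

\begin{abstract}
Let $G$ be a complex connected reductive group, and $X$ any complete spherical $G$-variety, possibly singular or non-toroidal. We compute the Lie algebra of the connected automorphism group of $X$, as a $G$-module, from the combinatorial invariants of $X$. We also find the unipotent radical and a Levi subgroup.
\end{abstract}

\maketitle

\section{Introduction}
The connected automorphism group $\Autz(X)$ of a complete normal rational variety $X$ over $\C$ is a linear algebraic group, whose Lie algebra is the space of vector fields on $X$. Demazure computed it for smooth complete toric varieties \cite{De70} and for flag varieties \cite{De77}. Both are examples of {\em spherical varieties}, that is, normal varieties on which a Borel subgroup $B$ of a connected reductive group $G$ has a dense orbit. Spherical varieties are classified by combinatorial invariants, and one would like to read $\Autz(X)$ from them.

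Most known results concern smooth toroidal varieties. For these, Bien and Brion \cite{BB96} described the $G$-module of vector fields modulo those tangent to the boundary. Brion \cite{Br07} proved that $\Autz(X)$ is semisimple if $X$ is {\em wonderful}. Pezzini \cite{Pe09} determined the group for all wonderful varieties, and later \cite{Pe12} found a Levi subgroup for all smooth complete toroidal varieties. Recently Barban, Hwang and Kwon \cite{BHK26} obtained the Levi decomposition when $X$ is moreover horospherical, and Chernov and Rolgin \cite{CR26} described the orbits of $\Autz(X)$ in the smooth complete toroidal case.

Less is known for non-toroidal varieties. Pasquier \cite{Pa09} treated smooth projective horospherical varieties of Picard number one. Arzhantsev and Avdeev \cite{AA22} proposed additive subgroups normalized by $B$ as the analogue of Demazure's root subgroups. Using them, Avdeev and Zhgoon \cite{AZ23} computed $\Lie\Autz(X)$ for complete horospherical $X$ when $G$ has semisimple rank one. The introduction of \cite{BHK26} asks for a Levi subgroup, the unipotent radical and a reductivity criterion for all smooth complete spherical varieties.

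In this article we treat every complete spherical variety, smooth or not. We attach to $X$ a finite set of {\em roots}, defined by explicit inequalities. Theorem \ref{thm:main} decomposes $\Lie\Autz(X)$ into a standard part and one simple $G$-module for each root. Theorem \ref{thm:levi} says which roots belong to the unipotent radical, and so answers the questions of \cite{BHK26}. For wonderful varieties we recover the main theorem of \cite{Pe09} in a uniform form. We do not tabulate the Dynkin type of the Levi subgroup or the invariants of $X$ under its action, as \cite{Pe09} does in the wonderful case, and we do not study the group of components.

We expand vector fields on the open $B$-orbit as in \cite{AZ23}, and obtain necessary conditions from a horospherical degeneration. The main work is to show that these conditions are sufficient. For this we combine a lemma of Parthasarathy, Ranga Rao and Varadarajan, an injectivity theorem applied to the logarithmic tangent bundle of \cite{BB96}, and a gluing argument along colors.

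\section{Invariants of spherical varieties}
\subsection{Definitions}\label{ssect:def}
Let $G$ be a connected reductive group over $\C$. Passing to a finite cover, we assume that it is the product of a torus and a simply connected semisimple group. We fix $T\subset B$, with root system $\Phi$ and simple roots $S$, root vectors $e_\alpha$, and a scalar product $(\cdot,\cdot)$ invariant under the Weyl group. Connected subdiagrams of $S$ are numbered as in Bourbaki. The simple module of highest weight $\mu$ is $V(\mu)$.

For $\beta\in S$ we write $F_\beta=e_{-\beta}$ and $\mu_\beta=\pr{\mu}{\beta^\vee}$. For a positive root $\alpha$, let $p(\alpha,\beta)$ be the largest $k$ with $\alpha-k\beta\in\Phi\cup\{0\}$. Thus $F_\beta^k e_\alpha\neq0$ in $\g$ if and only if $k\leq p(\alpha,\beta)$, and $p(\alpha,\beta)\geq\pr{\alpha}{\beta^\vee}$.

Let $X$ be a complete spherical $G$-variety with open orbit $\Omega$. We recall its invariants from \cite{Lu01} and \cite{Ti11}. The weights of the $B$-eigenvectors in $\C(X)$ form a lattice $M$, with dual $N$. We choose eigenvectors $f_m$ with $f_mf_n=f_{m+n}$. A $B$-stable prime divisor $D$ defines $\rho_D\in N$ by $\pr{\rho_D}{m}=\ord_Df_m$, and is a {\em color} if it is not $G$-stable. Since $X$ is complete, every non-zero $m\in M$ is negative on some $\rho_D$.

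The set $\Sigma$ of {\em spherical roots} consists of linearly independent primitive elements of $M$, with $(\sigma,\sigma')\leq0$ for $\sigma\neq\sigma'$. Each is a non-negative combination of simple roots. Let $\Gamma\subset M_\Q$ be the cone spanned by $\Sigma$. The $G$-invariant valuations form the cone $\V=\{v\in N_\Q\;|\;\pr{v}{\Gamma}\leq0\}$, and the $G$-stable prime divisors give distinct primitive elements of $\V$.

Let $P=P_u\rtimes L$ be the stabilizer of the open $B$-orbit, and $S^p$ the set of simple roots of $L$. A simple root $\beta$ {\em moves} a color if the minimal parabolic subgroup $P_\beta$ does not stabilize it. We use the following facts; for the last one see also \cite{Wa96}.
\begin{itemize}
\item[(L1)] The set $S^p$ is orthogonal to $M$, and consists of the simple roots that move no color.
\item[(L2)] A simple root $\beta\in\Sigma$ moves two colors, whose functionals add up to $\beta^\vee|_M$. They are said to be {\em of type $a$}, and {\em partners} of each other. A color $D$ of type $a$ is moved only by elements of $\Sigma$. For $\sigma\in\Sigma$ we have $\pr{\rho_D}{\sigma}=1$ if $\sigma$ is a simple root moving $D$, and $\pr{\rho_D}{\sigma}\leq0$ otherwise.
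\item[(L3)] Any other $\beta\in S\setminus S^p$ moves exactly one color. Its functional is $\frac12\beta^\vee|_M$ if $2\beta\in\Sigma$, and $\beta^\vee|_M$ otherwise. If the sum of two orthogonal simple roots is proportional to a spherical root, then they move the same color and their coroots agree on $M$.
\item[(L4)] Up to a positive factor, a spherical root $\sigma$ is one of the following:
\begin{enumerate}
\item[(i)] a simple root, or the sum of two orthogonal simple roots;
\item[(ii)] the sum of the simple roots of a subdiagram $\mathsf A_r$, $\mathsf B_r$ ($r\geq2$) or $\mathsf G_2$;
\item[(iii)] $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ in a subdiagram $\mathsf C_r$ ($r\geq3$);
\item[(iv)] the fundamental weight $\omega_1$ of $\mathsf D_r$ ($r\geq 3$), $\omega_3$ of $\mathsf B_3$, $\omega_4$ of $\mathsf F_4$, or $\omega_1$ of $\mathsf G_2$.
\end{enumerate}
The elements of $\supp\sigma$ orthogonal to $\sigma$ lie in $S^p$, except possibly $\alpha_r$ for $\mathsf B_r$ in (ii) and $\alpha_1$ in (iii).
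\end{itemize}

The connected group $C$ of $G$-equivariant automorphisms of $\Omega$ is a torus, and it acts on every embedding of $\Omega$ (\cite{BP87}, \cite{Ti11}). Its character group is $M/(M\cap\Q\Sigma)$, and it acts on $f_m$ through the class $\bar m$ of $m$. So $\mathfrak c=\Lie C$, the space of $G$-invariant vector fields, is identified with $\Sigma^\perp\subset N_\C$.

\subsection{Eigenfields and slices}\label{ssect:slices}
An {\em eigenfield} is a rational vector field on $X$ which is a $B$-eigenvector. It is regular on the open $B$-orbit. Since $X$ is normal, it is regular on $X$ if it is regular along all $B$-stable prime divisors. We call it {\em regular at $\beta\in S$} if it is regular along the colors moved by $\beta$.

\begin{lemma}\label{lemma:test}
An eigenfield $\xi$ of weight $\mu$ is regular at $\beta$ if and only if $\mu_\beta\geq0$ and $F_\beta^{\mu_\beta+1}\xi=0$.
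\end{lemma}
\begin{proof}
If $\xi$ is regular at $\beta$, it belongs to the rational $P_\beta$-module of vector fields on the open $P_\beta$-orbit, and the condition follows. Conversely, $F_\beta$ is generically transverse to any color moved by $\beta$. If $\xi$ has a pole there, each application of $F_\beta$ raises its order by one.
\end{proof}
Whenever $\mu_\beta\geq0$, the field $F_\beta^{\mu_\beta+1}\xi$ is zero or an eigenfield.

Let $\wX$ be a smooth projective toroidal embedding of $\Omega$. We choose it so that each primitive $v\in\V\cap N$ that we use, including those of the $G$-stable divisors of $X$, comes from a boundary divisor $Y_v$.

Let $\mathcal C$ be a set of colors and $Q=Q_u\rtimes L_Q$ the stabilizer of their union. The set $S_Q$ of simple roots of $L_Q$ consists of those that move no element of $\mathcal C$. The local structure theorem \cite[Theorem 2.3]{Kn94} gives a $Q$-equivariant isomorphism
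\begin{equation}\label{eq:lst}
\wX\setminus\textstyle\bigcup\mathcal C\;\cong\;Q_u\times Z .
\end{equation}
Here $Z$ is a spherical $L_Q$-variety with lattice $M$, whose spherical roots are the $\sigma\in\Sigma$ with $\supp\sigma\subseteq S_Q$ (see \cite{Lo09}, and also \cite[Proposition 3.13]{PV15}).

If $Q=P$, then $Z$ is a toric variety with character lattice $M$, and we call it a {\em slice}. It meets all boundary divisors, and all colors outside $\mathcal C$. By (L2), a color of type $a$ is met by some slice, and two such colors that are not partners are met by a common slice. Applying the theorem once more to the variety $Z$ of \eqref{eq:lst}, we also get slices contained in $Z$.

Let $\Phi^h$ be the set of highest weights of the $L$-module $\Lie P_u$, that is, of roots $\alpha$ of $P_u$ such that $\alpha+\delta\notin\Phi$ for all $\delta\in S^p$. Given a slice, an eigenfield of weight $\mu$ is uniquely written as
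\begin{equation}\label{eq:exp}
\xi=f_\mu\partial_w+\sum_{\alpha\in\Phi^h,\ \mu-\alpha\in M}c_\alpha f_{\mu-\alpha}\,\bar e_\alpha ,
\end{equation}
where the first term is present only if $\mu\in M$. Here $\bar e_\alpha$ is the left invariant field on $P_u$ defined by $e_\alpha$, and $\partial_w$ is the invariant field on the torus defined by $w\in N_\C$. We call $w$ the {\em horizontal part} of $\xi$. It does not depend on the slice, because $\xi(f_n)=\pr wn f_{\mu+n}$.

The first term in \eqref{eq:exp} has {\em label} $0$, and the others have label $\alpha$. A term with label $\alpha\in\Phi^h\cup\{0\}$ has {\em degree} $\mu-\alpha$. If the slice meets a $B$-stable prime divisor $D$, then $\xi$ is regular along $D$ if and only if all its terms are. A non-zero term of degree $n$ is regular along $D$ exactly when
\begin{equation}\label{eq:reg}
\pr{\rho_D}{n}\geq0,\qquad\text{or}\qquad\text{its label is $0$, }\ \pr{\rho_D}{n}=-1\text{ and }w\in\C\rho_D .
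\end{equation}

\subsection{Leading terms}
Let $\T$ be the logarithmic tangent bundle of $\wX$. It is generated by $\g$ \cite{BB96}. Let $\ord_v\xi$ be the order along $Y_v$ of a rational vector field $\xi$, seen as a section of $\T$. It is the minimum of $v(\xi f)-v(f)$ over $f\in\C(X)^*$. For an eigenfield it is the minimum of $\pr vn$ over the degrees $n$ of the non-zero terms, in any slice.

\begin{definition}
An eigenfield is {\em bounded by} $n\in M$ if the degrees of its terms lie in $n-\Gamma$. It has {\em top degree} $n$ if, in addition, its term of degree $n$ is non-zero.
\end{definition}
Being bounded by $n$ means that $\ord_v\xi\geq\pr vn$ for all $v\in\V$. So these notions do not depend on the slice, and the bound is preserved by the action of $\g$.

The initial form of $\xi$ along $Y_v$ is a rational vector field $\ini_v\xi$ on the open $G$-orbit $\Omega_v$ of the normal bundle of $Y_v$. This orbit is spherical, with the same $M$ and $P$, and its spherical roots are those orthogonal to $v$ (\cite{Br90}, \cite{Ti11}). If $u\in U(\g)$ and $u\cdot\ini_v\xi\neq0$, then $u\xi\neq0$ and $\ord_v(u\xi)=\ord_v\xi$.

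We call $v$ {\em generic} if it lies in the interior of $\V$ and is non-zero on all non-zero differences of labels that belong to $M$. Then a single term of $\xi$ computes $\ord_v\xi$. Its label and degree are called {\em leading}, and do not depend on the slice. Moreover $\Omega_v=G/H_0$, where $H_0$ is generated by the unipotent radical opposite to $P_u$ and by the common kernel in $L$ of the elements of $M$. So $\g/\mathfrak h_0=N_\C\oplus\Lie P_u$.

\begin{lemma}\label{lemma:lead}
Let $v$ be generic, and let $\xi$ be an eigenfield of weight $\mu$ with leading label $\alpha\neq0$ and leading degree $n$.
\begin{enumerate}
\item If $\xi$ is regular along a divisor $D$ that is $G$-stable or of type $a$, then $\pr{\rho_D}{n}\geq0$.
\item If $u$ is a monomial in the $F_\beta$ and $ue_\alpha\notin\mathfrak h_0$, then $u\xi\neq0$.
\item If $k=\mu_\beta+1>0$ and $\alpha-k\beta$ is a root of $P_u$, then $F_\beta^k\xi$ is an eigenfield with leading label $\alpha-k\beta$ and leading degree $n$.
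\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:reg}. The field $\ini_v\xi$ is an eigenfield, homogeneous for the scaling of the normal bundle. Expanding it on $G/H_0$ along the $T$-orbit of the base point, we see that its value at that point is $ce_\alpha$ with $c\neq0$. Since all $F_\beta$ lie in $\mathfrak h_0$, the value of $u\cdot\ini_v\xi$ there is $c\,ue_\alpha$ modulo $\mathfrak h_0$. This gives (2) and (3).
\end{proof}

\begin{definition}
Let $\alpha\in\Phi^h$ and $n=\mu-\alpha\in M$. A simple root $\beta$ is {\em defective} (for $\mu$ and $\alpha$) if $\mu_\beta<p(\alpha,\beta)$.
\end{definition}
No element of $S^p$ is defective. If $\beta$ is not defective then $n_\beta\geq0$. Hence $n$ is non-negative on every color that is moved by a non-defective root and is not of type $a$.

\section{Automorphism groups}
\subsection{Main theorem}
\begin{definition}
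A color $D$ is {\em linear} if it is moved by only one simple root $\beta$, neither $\beta$ nor $2\beta$ is in $\Sigma$, and the connected component $\Pi$ of $\beta$ in $S^p\cup\{\beta\}$ is either of type $\mathsf A_r$ ($r\geq1$) with $\beta$ at one end, or of type $\mathsf C_r$ ($r\geq2$) with $\beta=\alpha_1$. We denote the highest root of $\Pi$ by $\theta_D$.
\end{definition}
In this situation
\begin{equation}\label{eq:nosph}
\text{no spherical root has its support in }S^p\cup\{\beta\}.
\end{equation}
Indeed, by (L1) such a root would be proportional to the fundamental weight of $\beta$ in $\Pi$, which is excluded by (L4) and the assumption on $\beta$.

\begin{definition}\label{def:root}
An element $m\in M$ is a {\em root} of $X$, {\em attached} to the $B$-stable prime divisor $D$, if
\[
\pr{\rho_D}{m}=-1,\qquad \pr{\rho_{D'}}{m}\geq0\ \text{ for all other $B$-stable prime divisors $D'$},
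\]
and one of the following conditions holds.
\begin{itemize}
\item[(H)] The divisor $D$ is $G$-stable or of type $a$, the weight $m$ is dominant, and $(m,\sigma)>0$ for every $\sigma\in\Sigma$ with $\pr{\rho_D}{\sigma}<0$. We put $\mu(m)=m$.
\item[(V)] The divisor $D$ is a linear color and $m+\theta_D$ is dominant. We put $\mu(m)=m+\theta_D$.
\end{itemize}
The set of roots is denoted by $\mathfrak R$.
\end{definition}

A simple factor of $G$ is {\em exceptional} if exactly one of its simple roots $\beta$ is outside $S^p$, and the pair formed by its type and $\beta$ is $(\mathsf C_r,\alpha_1)$, $(\mathsf B_r,\alpha_r)$ or $(\mathsf G_2,\alpha_1)$, with $r\geq2$. These are the exceptional pairs of \cite{De77}. Let $\mathfrak e$ be the sum, over the exceptional factors, of the modules $V(\theta_s)$, where $\theta_s$ is the highest short root of the factor. Let $\g_X$ be the sum of the simple ideals of $\g$ not contained in $\Lie L$. The other simple ideals act trivially on $X$.

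\begin{theorem}\label{thm:main}
Let $X$ be a complete spherical $G$-variety. There is a decomposition of $G$-modules
\[
\Lie\Autz(X)=\g_X\oplus\mathfrak c\oplus\mathfrak e\oplus\bigoplus_{m\in\mathfrak R}V(\mu(m)).
\]
The torus $C$ acts on $V(\mu(m))$ through $\bar m$, and trivially on the other summands. A summand is tangent to a $G$-stable prime divisor $D$ unless it comes from a root attached to $D$, in which case it is not.
\end{theorem}

A root $m$ is called {\em semisimple} if $m+m'\in\Q\Sigma$ for some root $m'$, possibly equal to $m$. Otherwise it is called {\em unipotent}.

\begin{theorem}\label{thm:levi}
The sum of the modules $V(\mu(m))$ for the unipotent roots $m$ is the Lie algebra of the unipotent radical of $\Autz(X)$. The sum of all other summands in Theorem \ref{thm:main} is the Lie algebra of a Levi subgroup. In particular, $\Autz(X)$ is reductive if and only if all roots are semisimple.
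\end{theorem}

Theorem \ref{thm:main} is proved in subsections \ref{ssect:nec}--\ref{ssect:end}, and Theorem \ref{thm:levi} in section \ref{sect:radical}. Replacing $G$ by $G\times C$ changes neither the abstract invariants nor the roots. So we assume from now on that $C$ is the image of the connected center of $G$. The assertion on the action of $C$ is then contained in the decomposition.

\subsection{Necessary conditions}\label{ssect:nec}
\begin{lemma}\label{lemma:inv}
Let $\xi$ be an eigenfield of weight $m\in M$ with horizontal part $w$, regular on $\Omega$. Let $\sigma\in\Sigma$, and suppose that $m$ vanishes on all colors moved by elements of $\supp\sigma$. Then $\pr w\sigma=0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:lst} to the set of colors that do not vanish on $m$. Then $S_Q$ contains $\supp\sigma$ and is orthogonal to $m$. Both $f_m$ and $\xi$ are $Q$-eigenvectors, the latter by Lemma \ref{lemma:test}. So $\xi/f_m$ induces an $L_Q$-invariant field on $Z$ with horizontal part $w$. Hence $w$ is orthogonal to the spherical roots of $Z$, and $\sigma$ is one of them.
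\end{proof}

\begin{proposition}\label{prop:nec}
Let $\xi$ be an eigenfield of weight $\mu\neq0$, regular on $X$.
\begin{enumerate}
\item Suppose that, for a generic $v$, its leading label $\alpha$ is non-zero, and put $n=\mu-\alpha$. Then either $n$ is a root of type {\rm(V)} and $\mu=\mu(n)$, or $n=0$ and $\alpha$ is a highest weight of $\g_X\oplus\mathfrak e$.
\item Suppose that its horizontal part $w$ is non-zero. Then $\mu$ is a root of type {\rm(H)}, attached to a divisor $D$ with $w\in\C\rho_D$.
\end{enumerate}
\end{proposition}
\begin{proof}
The weight $\mu$ is dominant.

(1) By Lemmas \ref{lemma:test} and \ref{lemma:lead}, the weight $n$ is non-negative on the divisors that are $G$-stable or of type $a$, and
\begin{equation}\label{eq:hor}
F_\beta^{\mu_\beta+1}e_\alpha\in\mathfrak h_0\quad\text{for all }\beta\in S .
\end{equation}
So if $\beta$ is defective, then $\alpha=\beta$ or $\alpha-(\mu_\beta+1)\beta$ is a root of $L$. In both cases $\supp\alpha\setminus S^p=\{\beta\}$. In particular there is at most one defective root.

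Suppose $n\neq0$. Then $n$ is negative on some color $D$, which is not of type $a$. All simple roots moving $D$ are defective. So $D$ is moved by a single root $\beta$, and it is the only $B$-stable prime divisor on which $n$ is negative. We have $0\leq\mu_\beta<\pr{\alpha}{\beta^\vee}$, so $\alpha$ is a dominant root of the component $\Pi$ of $\beta$ in $S^p\cup\{\beta\}$.

If $\alpha=\beta$ then $\Pi=\{\beta\}$. As $n_\beta\neq0$ we have $\beta^\vee\notin\mathfrak h_0$, so \eqref{eq:hor} gives $\mu_\beta=1$ and $n_\beta=-1$. If $\alpha\neq\beta$, the coefficient of $\beta$ in $\alpha$ is $\mu_\beta+1\leq\pr{\alpha}{\beta^\vee}$. The dominant roots with this property are the highest roots of $\mathsf A_r$ ($\beta$ at one end) and of $\mathsf C_r$ ($\beta=\alpha_1$), and the highest short root of $\mathsf B_r$ ($\beta=\alpha_1$). The last one is not in $\Phi^h$, since adding $\alpha_r\in S^p$ gives a root. For the first two, equality holds and $n_\beta=-1$. Since $n_\beta$ is odd, $2\beta\notin\Sigma$. Thus $D$ is linear, $\alpha=\theta_D$, and $n$ is a root.

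Suppose $n=0$. Then $\alpha$ is a dominant root of a simple ideal of $\g_X$. If it is not the highest root, then $\alpha=\theta_s$, and $\alpha+\beta\in\Phi$ for exactly one simple root $\beta$. This $\beta$ is defective. So it is the only simple root of the ideal outside $S^p$, and its coefficient in $\theta_s$ is $\mu_\beta+1$. This excludes $\mathsf F_4$ and leaves the exceptional pairs.

(2) Put $m=\mu\in M$. Being dominant, $m$ is non-negative on the colors not of type $a$. So it is negative on some $D$ which is $G$-stable or of type $a$. By \eqref{eq:reg}, $\pr{\rho_D}{m}=-1$ and $w\in\C\rho_D$. A second such divisor would have the same functional. By (L2) the two would then be partners, and $m$ would not be dominant. So $D$ is unique.

It remains to exclude a spherical root $\sigma$ with $(m,\sigma)=0$ and $\pr{\rho_D}{\sigma}<0$. Such a $\sigma$ has its support orthogonal to $m$. If no element of $\supp\sigma$ moves $D$, then $m$ vanishes on all colors moved by $\supp\sigma$, and Lemma \ref{lemma:inv} gives a contradiction. So some $\beta\in\supp\sigma$ moves $D$. By (L2), $\beta\in\Sigma$ and $\pr{\sigma}{\beta^\vee}<0$. By (L4), $\sigma=\alpha_1+\alpha_2$ and $\beta=\alpha_1$ in a factor of type $\mathsf G_2$. No other spherical root involves this factor, by linear independence and (L3).

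Let $v$ be proportional to the restriction to $M$ of the coweight equal to $1$ on this $\alpha_2$ and to $-1$ on all other simple roots. Then $v\in\V$, the only spherical root orthogonal to $v$ is $\sigma$, and the only positive root on which the coweight is positive is $\alpha_2$. If $\xi$ had a term with label $\alpha_2$, it would be leading for generic valuations close to the ray of $v$. This contradicts \eqref{eq:hor}, because $m_{\alpha_2}=0$ and $\alpha_2^\vee\notin\mathfrak h_0$.

Therefore $\ord_v\xi=\pr vm$, and $\ini_v\xi$ has horizontal part $w$. It is regular on $\Omega_v$ by Lemma \ref{lemma:test}. On $\Omega_v$ the colors moved by $\alpha_1$ and $\alpha_2$ are not of type $a$, so they vanish on $m$. Lemma \ref{lemma:inv}, applied to $\Omega_v$, gives $\pr w\sigma=0$, a contradiction.
\end{proof}

\subsection{Fields obtained from the group action}
We use the following lemma of \cite{PRV67}. For $\lambda$ dominant, $V(\lambda)\otimes\g$ contains a $B$-eigenvector of weight $\lambda+\alpha$ whose component along the highest weight vector of $V(\lambda)$ is $e_\alpha$, provided that $(\operatorname{ad}e_\beta)^{\lambda_\beta+1}e_\alpha=0$ for all $\beta\in S$. This condition is equivalent to $(\lambda+\alpha)_\beta\geq p(\alpha,\beta)$ for all $\beta$.

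\begin{lemma}\label{lemma:prv}
Let $\alpha\in\Phi^h$, $n\in M$, $\mu=n+\alpha$, and let $\mathcal C$ be a set of colors. Suppose that $n$ is non-negative on the colors outside $\mathcal C$, and that every defective root moves some element of $\mathcal C$. Then there is an eigenfield of weight $\mu$ and top degree $n$ that is regular on $\Omega\setminus\bigcup\mathcal C$.
\end{lemma}
\begin{proof}
For large $k$ the divisor $E=\sum_{D\text{ color}}\pr{\rho_D}{n}D+k\sum_{D\in\mathcal C}D$ on $\wX$ is effective. Its canonical section $s$ is a highest weight vector of a module $V(\lambda)$. We have $\lambda_\beta=n_\beta$ if $\beta$ moves no element of $\mathcal C$, and $\lambda_\beta$ is large otherwise. So $V(\lambda)\otimes\g$ contains a $B$-eigenvector $s\otimes e_\alpha+\sum_js_j\otimes a_j$, where the $s_j$ have weights lower than $\lambda$. The field
\[
\xi=f_n\Bigl(e_\alpha+\sum_j\frac{s_j}{s}\,a_j\Bigr)
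\]
has weight $\mu$, is regular on $\Omega\setminus\bigcup\mathcal C$, and is bounded by $n$. For generic $v$, the $s_j$ vanish at the image in $Y_v$ of the base point of $G/H_0$, since this point is fixed by the opposite maximal unipotent subgroup. So $\ini_v(\xi/f_n)$ has value $e_\alpha$ at the base point, and $\xi$ has top degree $n$.
\end{proof}

\begin{proposition}\label{prop:exc}
For each exceptional factor there is an eigenfield of weight $\theta_s$ and top degree $0$, regular on $X$.
\end{proposition}
\begin{proof}
Let $\beta$ be the simple root of the factor outside $S^p$, and $D$ its color. We have $\theta_s\in\Phi^h$, and $\beta$ is the only defective root for $\mu=\alpha=\theta_s$. Lemma \ref{lemma:prv} gives a field $\xi$ of top degree $0$, regular on $\Omega\setminus D$ and along the $G$-stable divisors.

Put $k=(\theta_s)_\beta+1$. The field $F_\beta^k\xi$ is bounded by $0$, and its weight $\gamma=\theta_s-k\beta$ is a positive root of $L$. A term of this field would have a label $\alpha$ with $\alpha-\gamma\in\Gamma\setminus\{0\}$. Then $\alpha$ is a root of the same factor, which therefore contains the support of a spherical root. By (L1) and (L4) the factor is $\mathsf B_3$ or $\mathsf G_2$, and for some $c>0$ we have respectively
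\[
\alpha=\alpha_1+\alpha_2+c(\alpha_1+2\alpha_2+3\alpha_3),\qquad\alpha=\alpha_2+c(2\alpha_1+\alpha_2).
\]
These are never roots. So $F_\beta^k\xi=0$, and $\xi$ is regular along $D$ by Lemma \ref{lemma:test}.
\end{proof}

\subsection{Roots attached to $G$-stable divisors}
We need a special case of the injectivity theorem of Ambro and Fujino, which extends that of Koll\'ar.

\begin{theorem}[{\cite[Theorem 3.4]{Fu16}; see also \cite[Theorem 1.5]{Fu17}}]\label{thm:inj}
Let $W$ be a smooth projective variety, $\Delta$ a reduced simple normal crossing divisor, and $A$ a semi-ample divisor. Suppose that $kA\sim A'+A''$, where $k>0$ and $A'$, $A''$ are effective divisors containing no stratum of $\Delta$. Then the natural maps
\[
H^q(W,K_W+\Delta+A)\to H^q(W,K_W+\Delta+A+A')
\]
are injective.
\end{theorem}

For a boundary divisor $Y=Y_v$ with local equation $t$, the field $t\,\partial/\partial t$ defines a canonical $G$-invariant section $\varepsilon$ of $\T|_Y$. It generates the kernel of $\T|_Y\to T_Y$.

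\begin{proposition}\label{prop:ext}
Let $E$ be an effective divisor on $\wX$ supported on colors, and $Q$ its stabilizer. Suppose that $v$ is orthogonal to all $\sigma\in\Sigma$ with $\supp\sigma\subseteq S_Q$. Then $\T(E)$ has a $B$-invariant section $\vartheta$ whose restriction to $Y_v$ is $\varepsilon$. It is bounded by $0$ and has horizontal part $v$.
\end{proposition}
\begin{proof}
Put $Y=Y_v$ and write $\wX\setminus E=Q_u\times Z$. As $v$ is orthogonal to the spherical roots of $Z$, there is an $L_Q$-invariant field on $Z$ with horizontal part $v$. It comes from a torus action on $Z$, so it gives a section $\vartheta_0$ of $\T$ on $Q_u\times Z$. On the spherical variety $Y\cap Z$ it induces an invariant field that kills all eigenfunctions, hence is zero. So $\vartheta_0|_Y$ is a multiple of $\varepsilon$, and applying both to the functions $f_n$ shows that they are equal.

For large $k$, the field $\vartheta_0$ is a section of $\T((k+1)E)$. Hence the obstruction to extending $\varepsilon$ to a section of $\T(E)$ lies in the kernel of
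\begin{equation}\label{eq:inj}
H^1(\wX,\T(E-Y))\to H^1(\wX,\T((k+1)E-Y)).
\end{equation}
We show that this map is injective. Let $\pi\colon W=\operatorname{Proj}\operatorname{Sym}\T\to\wX$, let $H$ be the tautological class, $d=\dim X$, and $\partial$ the boundary of $\wX$. Since $\det\T=-K_{\wX}-\partial$, we have $K_W=-dH-\pi^*\partial$. Therefore
\[
H+\pi^*(E-Y)=K_W+\pi^*(\partial-Y)+A,\qquad A=(d+1)H+\pi^*E .
\]
The class $H$ is base point free because $\T$ is globally generated. The divisor $E$ contains no $G$-orbit, so it is base point free, and $\pi^*E$ contains no stratum of $\pi^*(\partial-Y)$. Theorem \ref{thm:inj} applies with $A'=k\pi^*E$ and $A''$ a general member of $|k(d+1)H|$. Pushing forward to $\wX$ gives the injectivity of \eqref{eq:inj}.

So $\varepsilon$ extends to a section of $\T(E)$. Restriction to $Y$ is a map of $G$-modules once $\mathcal O(E)$ is linearized. By complete reducibility we can take the extension $\vartheta$ to be a $B$-invariant rational field. It is logarithmic along the boundary, so it is bounded by $0$. Its horizontal part is $v$, as one sees by restricting the constants $\vartheta(f_n)/f_n$ to $Y$.
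\end{proof}

\begin{corollary}\label{cor:stable}
If $m$ is a root attached to a $G$-stable divisor $D$, then there is an eigenfield of weight $m$ and top degree $m$, regular on $X$.
\end{corollary}
\begin{proof}
Take $E=\sum_{D'\text{ color}}\pr{\rho_{D'}}{m}D'$ and $v=\rho_D$. Then $S_Q$ is orthogonal to $m$, so (H) gives the hypothesis of Proposition \ref{prop:ext}. The field $f_m\vartheta$ is regular along the colors and along the $G$-stable divisors other than $D$. Near the generic point of $D$, the function $f_m$ has a simple pole and $\vartheta$ is $t\,\partial/\partial t$ plus $t$ times a logarithmic field. So $f_m\vartheta$ is regular there too.
\end{proof}

\subsection{Roots attached to colors}
In this subsection $m$ is a root attached to a color $D$. We put $\mu=\mu(m)$, and let $I$ be the set of simple roots moving $D$. For $\beta\in I$, the simple roots that move only colors moved by $\beta$ are those of $S^p\cup\{\beta\}$. For $D$ of type $a$ this holds because two simple roots in $\Sigma$ have different coroots on $M$, and so cannot move the same pair of colors.

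We first construct the required field on several open sets, and then glue.

\begin{lemma}\label{lemma:local}
There are eigenfields $\xi_0$ and $\xi_\beta$ ($\beta\in I$) of weight $\mu$ and top degree $m$, such that $\xi_0$ is regular on $\Omega\setminus D$, each $\xi_\beta$ is regular at $\beta$, and the differences $\xi_0-\xi_\beta$ have no term of degree $m$.
\end{lemma}
\begin{proof}
For $\beta\in I$, apply \eqref{eq:lst} to the colors not moved by $\beta$, so that $S_Q=S^p\cup\{\beta\}$. We construct $\xi_\beta$ on $Z$ and extend it by $Q_u$-invariance. This does not change its expansion in a slice contained in $Z$.

Let $D$ be linear. For $\alpha=\theta_D$ only $\beta$ can be defective, because $\mu$ is dominant. So Lemma \ref{lemma:prv} gives $\xi_0$. On $Z$ take $\xi_\beta=f_m\bar e_{\theta_D}$, suitably rescaled, and put $k=\mu_\beta+1=\pr{\theta_D}{\beta^\vee}$. By \eqref{eq:nosph} the variety $Z$ has no spherical roots. So the field $F_\beta^k\xi_\beta$ on $Z$, which is bounded by $m$, can only have a term of degree $m$. Its label would be $\theta_D-k\beta$. But this is $-\beta$ or a root of $L$, and is not a label. So $F_\beta^k\xi_\beta=0$, and $\xi_\beta$ is regular at $\beta$.

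Let $D$ be of type $a$, and let $D^-$ be the other color moved by $\beta$. Then $\pr{\rho_{D^-}}{m}=m_\beta+1\geq1$. The only labels on $Z$ are $0$ and $\beta$. Define $\xi_\beta=f_m\partial_{\rho_D}$ in a slice of $Z$ meeting $D$. It is regular along $D$ by \eqref{eq:reg}. In a slice of $Z$ meeting $D^-$ its terms have degrees $m$ and $m-\beta$, both non-negative on $\rho_{D^-}$. So it is regular at $\beta$.

For $\xi_0$, consider the effective divisor $E=D+\sum_{D'\text{ color}}\pr{\rho_{D'}}{m}D'$, with stabilizer $Q'$. It contains all partners of $D$, so $S_{Q'}$ is disjoint from $I$ and orthogonal to $m$. By (H) and (L2), $\rho_D$ is orthogonal to the spherical roots supported in $S_{Q'}$. As $\Sigma$ is linearly independent, $\rho_D$ is a linear combination of elements $v\in\V$ with the same property. Proposition \ref{prop:ext} gives a $B$-invariant section $\vartheta$ of $\T(E)$ with horizontal part $\rho_D$, and we take $\xi_0=f_m\vartheta$.
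\end{proof}

The next two lemmas compare the conditions imposed by two defective roots.

\begin{lemma}\label{lemma:adjacent}
Let $\alpha$ be a positive root and $\beta,\beta'$ adjacent simple roots, with $\alpha-\beta$ and $\alpha-\beta'$ in $\Phi$. Then $p(\alpha,\beta)=p(\alpha,\beta')=1$.
\end{lemma}
\begin{proof}
In type $\mathsf G_2$ this is seen by inspection. Otherwise, if $p(\alpha,\beta)\geq2$, then $\alpha$ is long and $\pr{\alpha}{\beta^\vee}=2$. As $\alpha$ is long and $\alpha-\beta'\in\Phi$, we have $\pr{\alpha}{\beta'^\vee}\geq1$. So $\alpha$ takes a value at least $3$ on the coroot $\beta^\vee+\beta'^\vee$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:pair}
Let $\alpha\in\Phi^h$ and $n=\mu-\alpha\in M$, with $m-n\in\Gamma\setminus\{0\}$. If $D$ is of type $a$, assume that $\pr{\rho_D}{n}\geq0$. Let $\beta\in I$ and $\beta'\neq\beta$ be defective. If $\xi$ and $\xi'$ are eigenfields of weight $\mu$, regular at $\beta$ and at $\beta'$ respectively, then $\xi-\xi'$ does not have leading label $\alpha$.
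\end{lemma}
\begin{proof}
Both $\alpha-\beta$ and $\alpha-\beta'$ are roots. We first show that
\begin{equation}\label{eq:supp}
\supp\alpha\not\subseteq S^p\cup\{\beta,\beta'\}.
\end{equation}
Assume the contrary.

Let $D$ be of type $a$. Then $\beta$ is orthogonal to $S^p$ and $\supp\alpha$ is connected, so $\beta$ and $\beta'$ are adjacent. By Lemma \ref{lemma:adjacent}, $m_\beta=m_{\beta'}=0$. Thus $\alpha=m-n$ is a non-negative combination of spherical roots orthogonal to $m$. By (H) we get $\pr{\rho_D}{\alpha}\geq0$, so $\pr{\rho_D}{n}<0$, a contradiction.

Let $D$ be linear, and put $\theta=\theta_D$. Then $\alpha-\theta=m-n$ is orthogonal to $S^p$. The support of $\alpha$ strictly contains $\Pi$, so $\beta'$ is adjacent to $\Pi$. If $\Pi$ is of type $\mathsf A_1$, then $\mu_\beta=1$ and $p(\alpha,\beta)\geq2$, against Lemma \ref{lemma:adjacent}. If $\Pi$ is of type $\mathsf C_r$, then again $p(\alpha,\beta)\geq2$. So $\pr{\alpha}{\beta^\vee}=2$, and $\alpha$ agrees with $\theta$ on the coroots of $\Pi$. Since $\theta$ is long, this forces $\alpha=\theta$, which is false.

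If $\Pi$ is of type $\mathsf A_r$ with $r\geq2$, let $\delta\in S^p$ be its other end. From $\pr{\alpha}{\delta^\vee}=1$ we see that $\alpha$ is not longer than $\theta$. So $1+\pr{\alpha}{\beta^\vee}=\pr{\alpha}{\theta^\vee}\leq1$. As $\alpha-\beta$ is a root, $\alpha$ and $\beta$ are short and orthogonal, and the simple factor is of type $\mathsf C_l$ or $\mathsf F_4$.

In type $\mathsf C_l$ we have $\beta=\alpha_i$ and $\alpha=\varepsilon_i+\varepsilon_{i+1}$. The only simple roots that can be subtracted from $\alpha$ are $\beta$ and $\alpha_{i+1}=\delta$, so there is no $\beta'$. In type $\mathsf F_4$ we have $\Pi=\{\alpha_3,\alpha_4\}$ and $\beta'=\alpha_2$, so $\pr{\alpha}{\alpha_2^\vee}=1$. Then the short root $\alpha$ takes the value $2$ on $\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee$, the coroot of a long root. This is impossible, and \eqref{eq:supp} is proved.

By \eqref{eq:supp}, every root in $\alpha+\Z\beta+\Z\beta'$ is a root of $P_u$. By Lemma \ref{lemma:lead}(2) it is now enough to find a monomial $u$ in $F_\beta$ and $F_{\beta'}$ that kills $\xi$ and $\xi'$, with $ue_\alpha\neq0$ in $\g$.

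If $\beta\perp\beta'$, take $u=F_\beta^{\mu_\beta+1}F_{\beta'}^{\mu_{\beta'}+1}$. The root spaces in $\alpha+\Z\beta+\Z\beta'$ form a simple module for the two commuting copies of $\mathfrak{sl}_2$, in which $e_\alpha$ is a pure tensor. Since both roots are defective, $ue_\alpha\neq0$.

If $\beta$ and $\beta'$ are adjacent, then $\mu_\beta=\mu_{\beta'}=0$ by Lemma \ref{lemma:adjacent}, and the type is not $\mathsf G_2$ by \eqref{eq:supp}. One of $\pr{\alpha}{\beta^\vee}$ and $\pr{\alpha}{\beta'^\vee}$ is positive. Otherwise both would vanish, $\beta$ and $\beta'$ would be short, and the long root $\alpha-\beta$ would take the odd value $1$ on $\beta'^\vee$. By symmetry let $\pr{\alpha}{\beta^\vee}\geq1$. Put $a=-\pr{\beta'}{\beta^\vee}$ and $u=F_\beta^{a+1}F_{\beta'}$. The Serre relation shows that $u\in U(\g)F_\beta$, so $u$ kills $\xi$ and $\xi'$. Finally $ue_\alpha\neq0$, because $\pr{\alpha-\beta'}{\beta^\vee}\geq a+1$.
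\end{proof}

\begin{proposition}\label{prop:glue}
There is an eigenfield of weight $\mu$ and top degree $m$, regular on $X$.
\end{proposition}
\begin{proof}
We modify the fields of Lemma \ref{lemma:local}, keeping their properties, until they are all equal. The resulting field is regular on $\Omega$. It is also regular along the $G$-stable divisors, since it is bounded by $m$.

Fix a generic $v$. The terms of the differences $\xi_0-\xi_\beta$ have labels $\alpha\in\Phi^h$ and degrees $n=\mu-\alpha$ with $m-n\in\Gamma\setminus\{0\}$. We remove them in order of increasing $\pr vn$. Suppose that all differences have order at least $\pr vn$ along $Y_v$. Let $c_\beta$ be the coefficient of $e_\alpha$ in the initial form of $\xi_0-\xi_\beta$ in this order. So $c_\beta\neq0$ means that $\xi_0-\xi_\beta$ has leading label $\alpha$.

Call $\beta\in I$ {\em free} if it is not defective and $n$ is non-negative on the colors it moves. For a free $\beta$, Lemma \ref{lemma:prv} gives an eigenfield of weight $\mu$ and top degree $n$ that is regular at $\beta$. Adding a multiple of it to $\xi_\beta$, we can make $c_\beta$ zero. So it is enough to prove the following: if $\beta\in I$ is not free and $c_\beta\neq0$, then
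\begin{itemize}
\item[(a)] $c_{\beta'}=c_\beta$ for all non-free $\beta'\in I$;
\item[(b)] there is an eigenfield of weight $\mu$ and top degree $n$, regular on $\Omega\setminus D$.
\end{itemize}
Indeed, we can then correct $\xi_0$ using (b), and afterwards correct the $\xi_{\beta'}$ with $\beta'$ free. By Lemma \ref{lemma:prv}, assertion (b) holds as soon as $n$ is non-negative on the colors of type $a$ other than $D$, and no root outside $I$ is defective.

\smallskip
{\em Case 1: $D$ is of type $a$ and $\pr{\rho_D}{n}<0$.} For $\beta'\in I$ the field $\xi_\beta-\xi_{\beta'}$ is regular along $D$. So $c_{\beta'}=c_\beta$ by Lemma \ref{lemma:lead}(1), which proves (a).

Let $D'\neq D$ be of type $a$. If $D'$ is moved by some $\beta'\in I$, then $\xi_0-\xi_{\beta'}$ is regular along $D'$ and $c_{\beta'}\neq0$, so $\pr{\rho_{D'}}{n}\geq0$. Otherwise take a slice meeting $D$ and $D'$. There $\xi_\beta$ has no term with label $\alpha$, so $\xi_0$ has one. Since $\xi_0$ is regular along $D'$, again $\pr{\rho_{D'}}{n}\geq0$.

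Suppose that some $\beta'\notin I$ is defective, and put $k=\mu_{\beta'}+1$. The field $F_{\beta'}^k(\xi_0-\xi_\beta)=-F_{\beta'}^k\xi_\beta$ is regular along $D$. By Lemma \ref{lemma:lead}(1) and (3), $\alpha-k\beta'$ is not a root of $P_u$. So $\supp\alpha\subseteq S^p\cup\{\beta'\}$. As $\alpha\in\Gamma$ is orthogonal to $S^p$, it is proportional to a spherical root.

Inspecting (L4) and using $\alpha\in\Phi^h$, we find two possibilities. The first is $\alpha=\beta'$. Then $\beta'\in\Sigma$ by primitivity, and $n$ is non-negative on its two colors, so $\mu_{\beta'}\geq2$ and $\beta'$ is not defective after all. The second is that $\alpha=\theta_s$ in an exceptional factor of type $\mathsf G_2$, and $k=2$. Then $n_{\beta'}=0$ and no other root is defective, so $n$ is non-negative on all colors except $D$. In this case $f_n$ times the field of Proposition \ref{prop:exc} satisfies (b). So (b) holds in all cases.

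\smallskip
{\em Case 2: $D$ is linear, or $D$ is of type $a$ and $\pr{\rho_D}{n}\geq0$.} The root $\beta$ is defective. For $D$ linear this follows from its not being free. For $D$ of type $a$, note in addition that $\xi_0-\xi_\beta$ is regular along the other color moved by $\beta$, so $n$ is non-negative on it.

Put $k=\mu_\beta+1$. We claim that $\supp\alpha\not\subseteq S^p\cup\{\beta\}$, so that $\alpha-k\beta$ is a root of $P_u$. For $D$ linear this holds because $\alpha$ is higher than $\theta_D$. For $D$ of type $a$ the contrary would give $\alpha=\beta$ and $\pr{\rho_D}{n}=-2$.

The field $F_\beta^k(\xi_0-\xi_\beta)=F_\beta^k\xi_0$ is regular on $\Omega\setminus D$. By Lemma \ref{lemma:lead}(1) and (3), $n$ is non-negative on all colors of type $a$. In particular every non-free $\beta'\in I$ is defective, and Lemma \ref{lemma:pair} applied to $\xi_\beta-\xi_{\beta'}$ gives (a). If some $\beta'\notin I$ were defective, the same lemma applied to $\xi_\beta-\xi_0$ would give $c_\beta=0$. This proves (b).
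\end{proof}

\subsection{Proof of the decomposition}\label{ssect:end}
We now prove Theorem \ref{thm:main}. The highest weight vectors of $\Lie\Autz(X)$ are the eigenfields regular on $X$. Those of weight $0$ are $G$-invariant, and form $\mathfrak c$.

Let $\mu\neq0$, and filter the space of regular eigenfields of weight $\mu$ by $\ord_v$, for a generic $v$. By Proposition \ref{prop:nec}, each graded piece has dimension at most one. A non-zero piece corresponds either to a root $m$ with $\mu(m)=\mu$, in degree $m$, or to a summand of $\g_X\oplus\mathfrak e$ of highest weight $\mu$, in degree $0$.

Each of these degrees is the top degree of a regular eigenfield of weight $\mu$. For $\g_X$ this is a highest root vector. In the other cases it is given by Proposition \ref{prop:exc}, Corollary \ref{cor:stable} or Proposition \ref{prop:glue}. So these fields form a basis. None of the fields just listed has weight $0$: those of type (H) have weight $m\neq0$, and the others have zero horizontal part and so do not lie in $\mathfrak c$.

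Finally, a field of top degree $n$ has order $\pr{\rho_D}{n}$ along a $G$-stable divisor $D$, and it is tangent to $D$ exactly when this order is non-negative. The same then holds for the $G$-module it generates. \qed

\section{The unipotent radical}\label{sect:radical}
\subsection{Levi decomposition}
\begin{lemma}\label{lemma:dom}
For every root $m$ and every $\sigma\in\Sigma$ we have $(m,\sigma)\geq0$.
\end{lemma}
\begin{proof}
This is clear in case (H). In case (V), $m$ is negative on only one simple root $\beta$, so we may assume $\beta\in\supp\sigma$. By \eqref{eq:nosph}, (L3) and (L4), $\sigma$ is of type (ii) or (iii), and $\supp\sigma\setminus S^p=\{\beta,\beta'\}$ with $\beta'$ adjacent to $\Pi$. Since $m+\theta_D$ is dominant and $\beta$ is a shortest root of $\Pi$,
\[
(m,\beta')\geq-(\theta_D,\beta')\geq\tfrac12(\beta,\beta)=-(m,\beta).
\]
This proves the lemma unless $\beta$ has a larger coefficient than $\beta'$ in $\sigma$. That happens only in type (iii) with $\beta=\alpha_2$. There the coefficients are $2$ and $1$, and $-(\theta_D,\beta')=(\beta,\beta)$, so the lemma holds too.
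\end{proof}
The spherical roots are linearly independent with pairwise non-positive products. Hence
\begin{equation}\label{eq:cone}
\gamma\in\Q\Sigma\ \text{ and }\ (\gamma,\sigma)\geq0\text{ for all }\sigma\in\Sigma\quad\Longrightarrow\quad\gamma\in\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
Write $\mathfrak a=\Lie\Autz(X)=\mathfrak s\oplus\mathfrak r$. Here $\mathfrak r$ is the Lie algebra of the unipotent radical $R$, and $\mathfrak s$ is that of a Levi subgroup containing the image of $G$. Subscripts denote weight spaces for $C$.

\smallskip
{\em Step 1: if $\mathfrak r\neq0$, there is $v\in\V$ with $\ord_v\xi>0$ for all non-zero $\xi\in\mathfrak r$.} The construction is a variant of the filtrations of \cite{CD16} and of the valuation in the appendix of \cite{It19}.

Identify $R$ with $\mathfrak r$ by the exponential map. Choose $G$-stable complements along the lower central series of $\mathfrak r$, and give degree $i$ to the coordinates on the $i$-th one. By the Campbell--Hausdorff formula, invariant vector fields on $R$ lower the degree of polynomials, and hence of rational functions, by at least one.

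For $f\in\C(X)^*$, let $-v(f)$ be the degree in $u\in R$ of $f(ux)$, seen as a rational function on $R$ with coefficients in $\C(X)$. Then $v$ is a $G$-invariant valuation, and $v(\xi f)>v(f)$ for all $\xi\in\mathfrak r$. It is non-trivial, so after rescaling it is the required element of $\V$.

\smallskip
{\em Step 2: $\mathfrak r_\chi$ and $\mathfrak r_{-\chi}$ are never both non-zero.} Let $\xi\in\mathfrak r_\chi$ be a highest weight vector. It is not in $\mathfrak c$, since non-zero elements of $\mathfrak c$ have a term of degree $0$. So it is a combination of the basis fields of subsection \ref{ssect:end}, which have distinct top degrees. Among those that occur, choose a top degree $m$ that is maximal for the order defined by $\Gamma$. Then $\xi$ has a non-zero term of degree $m$, so $\pr vm>0$. Thus $m$ is a root with $\bar m=\chi$.

If $\mathfrak r_{-\chi}\neq0$, we get in the same way a root $m'$ with $m+m'\in\Q\Sigma$ and $\pr{v}{m'}>0$. By Lemma \ref{lemma:dom} and \eqref{eq:cone}, $m+m'\in\Gamma$. This contradicts $v\in\V$.

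In particular $\mathfrak r_0=0$. So $\mathfrak a_0=\mathfrak s_0$ is reductive. Its center consists of $G$-invariant fields, and so equals $\mathfrak c$.

\smallskip
{\em Step 3: if $\chi\neq0$ and $\mathfrak s_\chi\neq0$, then $\mathfrak r_\chi=0$.} Take a Cartan subalgebra of $\mathfrak s_0$, which is also one of $\mathfrak s$, and a root $\gamma$ of $\mathfrak s$ restricting to $\chi$. Write $\gamma^\vee=h+h'$ with $h\in\mathfrak c$ and $h'\in[\mathfrak s_0,\mathfrak s_0]$. Then $h$ is the orthogonal projection of $\gamma^\vee$ on $\mathfrak c$ for a Weyl-invariant scalar product, so $\chi(h)>0$. The trace of $\gamma^\vee$ on $\mathfrak r_\chi$ is $\chi(h)\dim\mathfrak r_\chi$.

On the other hand, the root vector of $-\gamma$ maps $\mathfrak r_\chi$ to $\mathfrak r_0=0$. So the eigenvalues of $\gamma^\vee$ on $\mathfrak r_\chi$ are non-positive. Therefore $\mathfrak r_\chi=0$.

\smallskip
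The weights of $\mathfrak s$ are symmetric. If $\mathfrak a_{-\chi}=0$, it follows that $\mathfrak a_\chi=\mathfrak r_\chi$. If $\mathfrak a_\chi$ and $\mathfrak a_{-\chi}$ are both non-zero, then by Step 2 one of $\pm\chi$, hence both, are weights of $\mathfrak s$. By Steps 2 and 3, $\mathfrak a_\chi=\mathfrak s_\chi$. Together with Theorem \ref{thm:main}, this is the assertion.
\end{proof}

\subsection{Wonderful varieties and other examples}
The following corollary extends Brion's semisimplicity theorem from wonderful varieties to all complete embeddings.

\begin{corollary}
If a spherical subgroup $H\subseteq G$ has finite index in its normalizer, then $\Autz(X)$ is semisimple for every complete embedding $X$ of $G/H$.
\end{corollary}
\begin{proof}
Here $\mathfrak c=0$ and $\Sigma$ spans $M_\Q$. So all roots are semisimple, and the center of $\Lie\Autz(X)$, which lies in $\mathfrak c$, is zero.
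\end{proof}

\begin{corollary}
If $X$ is wonderful, then $\Lie\Autz(X)=\g_X\oplus\mathfrak e\oplus\bigoplus_\sigma V(\sigma)$, where $\sigma$ runs over the spherical roots that are non-negative on all colors.
\end{corollary}
\begin{proof}
Here $\Sigma$ is a basis of $M$, and the functionals of the $G$-stable divisors are the opposites of the dual basis. A root lies in $\Gamma$ by Lemma \ref{lemma:dom} and \eqref{eq:cone}. The inequalities of Definition \ref{def:root} then force it to be a spherical root that is non-negative on all colors. Conversely, any such spherical root satisfies (H).
\end{proof}
So a wonderful variety has more automorphisms than those coming from $G$ exactly when $G$ has an exceptional factor, or some spherical root is non-negative on all colors. These are the varieties listed case by case in \cite{Pe09}.

We end with two examples of roots attached to colors.

Let $G=\mathsf{SL}_2^3$ act on $X=\p(\operatorname{Hom}(\C^2_2,\C^2_1))\times\p(\operatorname{Hom}(\C^2_3,\C^2_2))$, where the $i$-th factor acts on $\C^2_i$. Then $\Sigma=\{\alpha_1,\alpha_2,\alpha_3\}$ is a basis of $M$. In the dual basis the colors are $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$, and the $G$-stable divisors are $(-1,0,0)$, $(0,0,-1)$. The roots are $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$, attached to the $G$-stable divisors, and $\alpha_2$, attached to a color of type $a$. The resulting dimension is $9+9+9+3=30$, as expected for $\p^3\times\p^3$.

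Let $X$ be the horospherical $\mathsf F_4$-variety with $S^p=\{\alpha_1,\alpha_4\}$, $M=\Z(\omega_2-\omega_3)$ and no $G$-stable divisor. Both colors are linear. The candidate $\omega_3-\omega_2$ gives the weight $\omega_1-\omega_3$, which is not dominant. The candidate $\omega_2-\omega_3$ gives $\omega_4$, so it is the only root, and it is unipotent. Hence $\Lie\Autz(X)=(\mathfrak f_4\oplus\C)\ltimes V(\omega_4)$, in agreement with \cite{Pa09}.

\end{document}
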